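\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\cls}[1]{\ensuremath{\mathit{#1}}}
\newcommand{\NP}{\cls{NP}}
\newcommand{\AM}{\cls{AM}}
\newcommand{\MA}{\cls{MA}}
\newcommand{\SBP}{\cls{SBP}}
\newcommand{\UAM}{\cls{UAM}}
\newcommand{\LAM}{\cls{LAM}}
\newcommand{\SLAM}{\cls{SLAM}}
\newcommand{\PP}{\cls{PP}}
\newcommand{\Post}{\cls{PostBPP}}
\newcommand{\IP}{\cls{IP}}
\newcommand{\Maj}{\cls{Maj}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\xdisc}{xdisc}
\DeclareMathOperator{\E}{\mathbf{E}}
\newcommand{\plog}{\mathrm{polylog}}
\newcommand{\OI}{\{0,1\}}
\newcommand{\eps}{\varepsilon}

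\title{Tight bounds for layered Arthur-Merlin communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gavinsky introduced the communication model \emph{Small-advantage Layered Arthur-Merlin (\SLAM)}, a common generalisation of \MA, \SBP\ and \UAM, and proved that $\SLAM(f)\in\Omega\big(\sqrt{\log(1/\disc(f))}\big)$.

In the first part of this article we find the optimal form of that theorem.
\begin{itemize}
\item The square root can be removed: for every $f$,
\[ \SLAM(f)\ \ge\ \frac12\log\frac1{\disc(f)}-O(1). \]
This is best possible up to the additive constant.
\item Discrepancy can be replaced by \emph{extended discrepancy}, which gives exponentially stronger bounds for some functions. In other words, $\SLAM\subseteq\Post$, with linear overhead.
\item The \SLAM-complexity of inner product is $\frac n2\pm O(1)$ and that of majority is $\Theta(n)$.
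\end{itemize}

In the second part we treat the whole range between \SLAM\ and \AM. If a protocol may use $w$ times more layers than \SLAM\ allows, then the discrepancy bound loses a factor of $\Theta(\sqrt w)$ and the extended discrepancy bound loses a factor of $2^{\Theta(\sqrt w)}$. For the resulting classes $\SLAM_w$ this gives
\[ \SLAM\ \subsetneq\ \SLAM_{\plog}\ \subseteq\ \AM\cap\PP . \]
\end{abstract}

\section{Introduction}

An \emph{Arthur-Merlin (\AM)} communication protocol~\cite{BFS86} approximates a bipartite function $f$ by a union of few rectangles. The rectangles may overlap, and this is the source of the model's strength: each of them can be almost perfectly balanced between $f^{-1}(0)$ and $f^{-1}(1)$ while their union nearly coincides with $f^{-1}(1)$. Indeed, Klauck~\cite{Kla11} showed that small discrepancy does not imply high \AM-complexity.

It is therefore natural to ask how much overlap is needed to defeat the discrepancy bound. The \emph{$1$-layer complexity} of a protocol bounds the number of its rectangles that contain a common element of $f^{-1}(1)$. Two earlier works are closest to ours.
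\begin{itemize}
\item G\"o\"os, Pitassi and Watson~\cite{GPW16} studied \emph{Unambiguous Arthur-Merlin (\UAM)}, where a single layer is allowed. They proved $\UAM(f)\in\Omega(\log(1/\disc(f)))$.
\item Gavinsky~\cite{Gav21} allowed any number $t$ of layers, provided that $0$-inputs are accepted $2t$ times less often than $1$-inputs. The resulting class \SLAM\ contains \NP, \MA, \SBP\ and \UAM. His main theorem is
\[ \SLAM(f)\ \in\ \Omega\left(\sqrt{\log\frac1{\disc(f)}}\right), \]
which gives $\Omega(\sqrt n)$ for the inner product function \IP.
\end{itemize}

For unrestricted \AM\ no explicit super-logarithmic lower bound was known until very recently. New rigidity bounds for the Walsh--Hadamard matrix (see~\cite{PH26}, and the account of the work of Cao, Qi and Wang in~\cite{Tom26}) place \IP\ outside the communication polynomial hierarchy and imply $\AM(\IP)\in\Omega(\sqrt n)$. The probabilistic rank of \IP\ is $2^{\widetilde O(\sqrt n)}$~\cite{AW17}, so the direct rigidity argument also stops near $\sqrt n$. We do not use these results.

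In the first half of this article (Section~\ref{s_main}) we prove that
\[ \SLAM(f)\ \ge\ \frac12\log\frac1{\xdisc(f)}-\log10 \]
for every $f$, where $\xdisc(f)\le\disc(f)$ is the \emph{extended discrepancy} (Def.~\ref{d_disc}). This improves the theorem of~\cite{Gav21} in two ways. First, the dependence is linear, and the constant $\frac12$ is optimal for both measures. In particular,
\[ \frac n2-5\ \le\ \SLAM(\IP)\ \le\ \frac n2+2 . \]
Second, it is now enough that large rectangles are balanced within a constant factor. This gives $\Omega(n)$ for the majority function, where ordinary discrepancy cannot give more than $O(\log n)$. Structurally, the inclusion $\SLAM\subseteq\AM\cap\PP$ of~\cite{Gav21} becomes
\[ \SLAM\ \subseteq\ \AM\cap\Post\ \subsetneq\ \AM\cap\PP . \]

In the second half (Section~\ref{s_range}) we drop the assumption that soundness fully compensates for the layers. The model $\SLAM_w$ (Def.~\ref{d_w}) allows $w$ times more layers for the same soundness. It equals \SLAM\ for $w=1$, and it includes all protocols with $w$ layers whose completeness and soundness errors are at most $\frac13$. We show that
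\[ \log\frac1{\disc(f)}\in O\big(\sqrt w\cdot(\SLAM_w(f)+1)\big)
\quad\text{and}\quad
\Post(f)\le2^{O(\sqrt w)}\cdot(\SLAM_w(f)+1), \]
and that in both cases the dependence on $w$ is optimal up to the hidden constant. Thus the class $\SLAM_{\plog}$ is strictly larger than \SLAM\ and still obeys the discrepancy bound. The existence of a larger analysable subclass of \AM\ was one of the questions in~\cite{Gav21}.

\paragraph{Where the ideas come from.}
Let $N(x,y)$ count the protocol's rectangles that contain $(x,y)$. The proof in~\cite{Gav21} finds a biased rectangle by intersecting up to $O(k)$ rectangles of a protocol of cost $k$, and this is where the square root arises. We show that two rectangles are enough, by comparing the first two moments of $N$. Counting rectangles and their pairwise intersections is also how the case of one layer is treated in~\cite{GPW16}, and we claim no novelty for the method in that case.

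For general $w$ we use Chebyshev polynomials in $N$, as in the approximate inclusion-exclusion of Linial and Nisan~\cite{LN90}. The matching examples follow the known separations of \AM\ from \PP~\cite{Kla11,BCHTV17}. They use \v Spalek's dual polynomial~\cite{Spa08} and known ways of passing from query to communication complexity~\cite{SZ09,She11,GLMWZ16}.

\section{Preliminaries and definitions}

Logarithms are binary, $[m]=\{1,\dots,m\}$, and $(j)_p=j(j-1)\cdots(j-p+1)$. A communication problem is a function $f:\OI^n\times\OI^n\to\{0,1,\bot\}$. An input is \emph{valid} if its value is not $\bot$, and an \emph{input distribution} is a distribution on valid inputs. All classes are classes of partial functions.

For an input distribution $\mu$, a value $c\in\OI$ and a real function $h$ of the input, we write
\[ I_c[h]=\sum_{(x,y)\in f^{-1}(c)}\mu(x,y)\,h(x,y),\qquad \pi_c=\mu(f^{-1}(c)). \]
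Sets are identified with their characteristic functions, so $I_c[r]=\mu(r\cap f^{-1}(c))$.

\subsection{Communication complexity}

General background can be found in~\cite{KN97}, and the classes that we only mention are defined in~\cite{GPW18}.

\paragraph{Communication problems.}
We use two total functions: $\IP(x,y)=\sum_ix_iy_i\bmod2$, and $\Maj(x,y)$, which equals $1$ exactly when $\sum_ix_iy_i\ge n/2$.

\begin{fact}[Lindsey's lemma, see~\cite{BFS86}]\label{f_lin}
Let $\mu$ be uniform on $\OI^n\times\OI^n$ and let $f=\IP$. Then every rectangle $r$ satisfies $|I_0[r]-I_1[r]|\le2^{-n/2}\sqrt{\mu(r)}$.
\end{fact}

\paragraph{Communication models.}
An \emph{\NP-protocol} is a list $\Pi=(r_1,\dots,r_K)$ of rectangles. We always write
\[ N(x,y)=\sum_{i=1}^Kr_i(x,y). \]
The protocol \emph{accepts} $(x,y)$ if $N(x,y)\ge1$. For an integer $t\ge1$, it has \emph{$1$-layer complexity $t$} if $N\le t$ on $f^{-1}(1)$. Nothing is assumed about the size of $N$ on $f^{-1}(0)$.

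\begin{definition}[\SLAM~\cite{Gav21}]\label{d_slam}
An \NP-protocol with $K$ rectangles and $1$-layer complexity $t$ is a \SLAM-protocol for $f$ with respect to $\mu$ if for some $\alpha\in(0,1]$,
\[ \Pr_\mu[N\ge1\mid f=1]\ge\alpha\qquad\text{and}\qquad\Pr_\mu[N\ge1\mid f=0]\le\frac\alpha{2t}. \]
Its cost is $\log(K/\alpha)$. The complexity $\SLAM(f)$ is the least $k$ such that every input distribution admits a \SLAM-protocol of cost at most $k$.
\end{definition}

The model \LAM\ of~\cite{Gav21} is the case $\alpha=\frac23$, so our lower bounds apply to it as well, up to an additive constant.

\begin{definition}[\Post, see~\cite{GLMWZ16}]
A \Post-protocol is a public-coin protocol with outputs in $\{0,1,\bot\}$. On every valid input its output differs from $\bot$ with probability at least $\alpha>0$, and conditioned on this it is correct with probability at least $\frac34$. Its cost is the number of communicated bits plus $\log(1/\alpha)$. We write $\Post(f)$ for the least cost, and $\Post^{dt}$ for the analogous measure for randomised decision trees.
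\end{definition}

The name of a model also denotes the class of problems of complexity $\plog(n)$ in it. We need two known results about \Post.

\begin{fact}[\cite{Kla03}]\label{f_maj}
$\Post(\Maj)\in\Omega(n)$, while the discrepancy of \Maj\ is at least $n^{-O(1)}$.\footnote{Klauck states the lower bound for the logarithm of the size of an \emph{approximate majority cover}. That quantity is in $O(\Post(f)+\log n)$, by error reduction and sampling of the public coins.}
\end{fact}

For $F:\OI^L\to\{0,1,\bot\}$ and $g:\OI^b\times\OI^b\to\OI$, let $F\circ g$ be the communication problem $F(g(x_1,y_1),\dots,g(x_L,y_L))$.

\begin{fact}[\cite{GLMWZ16}]\label{f_lift}
There is $b\in\Theta(\log L)$ such that, with $g$ the inner product on $b$ bits, every partial function $F$ of $L$ variables satisfies $\Post(F\circ g)\in\Omega(\Post^{dt}(F))$.
\end{fact}

\section{\emph{Layered Arthur-Merlin}: removing the square root}\label{s_main}

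We start from a version of discrepancy that ignores a small \emph{relative} bias of a rectangle. Up to normalisation, it is the measure studied by Klauck~\cite{Kla03} and by Gavinsky and Lovett~\cite{GL14}.

\begin{definition}[Extended discrepancy]\label{d_disc}
For $\eta\ge0$ and an input distribution $\mu$, let
\[ \disc^\eta_\mu(f)=\max_{r,\,c}\big\{I_c[r]-(1+\eta)\,I_{1-c}[r]\big\}, \]
where $r$ ranges over the rectangles and $c$ over $\OI$. Let $\disc^\eta(f)=\min_\mu\disc^\eta_\mu(f)$. We write $\disc=\disc^0$ and $\xdisc=\disc^{1/10}$.
\end{definition}

Thus $\disc$ is the usual discrepancy, and \PP\ is the class of problems with $\disc(f)\ge2^{-\plog(n)}$. The value $\disc^\eta(f)$ is positive and does not increase with $\eta$. Its connection to \Post\ is known~\cite{Kla03,GL14}. We include the proof because we need the dependence on $\eta$.

\begin{claim}\label{c_post}
For every $f$ and $0<\eta\le1$,
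\[ \log\frac1{\xdisc(f)}-2\ \le\ \Post(f)\ \le\ \left\lceil\frac2\eta\right\rceil\cdot\log\frac1{\disc^\eta(f)}+2 . \]
\end{claim}

\begin{proof}
Consider a \Post-protocol with parameter $\alpha$ that communicates $\ell$ bits. Under any input distribution,
\[ \Pr[\text{right answer}]-1.1\cdot\Pr[\text{wrong answer}]\ \ge\ \alpha/4 . \]
Fix the coins so that this still holds. One of the at most $2^\ell$ transcript rectangles contributes at least $\alpha2^{-\ell}/4$, which gives the first inequality.

For the second, let $\delta=\disc^\eta(f)$. By the minimax theorem there is a distribution on pairs $(r,c)$ such that every valid $(x,y)$ satisfies $p-(1+\eta)q\ge\delta$, where
\[ p=\Pr[(x,y)\in r,\ c=f(x,y)],\qquad q=\Pr[(x,y)\in r,\ c\ne f(x,y)]. \]
The players draw $s=\lceil2/\eta\rceil$ independent pairs. If all the labels agree and the input lies in all the rectangles, they output the common label; otherwise they output $\bot$. This takes two bits. The answer is right with probability $p^s\ge\delta^s$ and wrong with probability $q^s\le p^s/(1+\eta)^s\le p^s/4$.
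\end{proof}

\subsection{Limitations of \SLAM}

\begin{theorem}\label{t_main}
For every $f:\OI^n\times\OI^n\to\{0,1,\bot\}$,
\[ \SLAM(f)\ \ge\ \frac12\log\frac1{\xdisc(f)}-\log10\ \ge\ \frac12\log\frac1{\disc(f)}-\log10 . \]
\end{theorem}

By Claim~\ref{c_post} with $\eta=\frac1{10}$, this implies $\Post(f)\in O(\SLAM(f)+1)$, so
\[ \SLAM\ \subseteq\ \Post . \]

\begin{corollary}\label{cr_ip}
$\frac n2-5\le\SLAM(\IP)\le\frac n2+2$, and $\SLAM(\Maj)\in\Theta(n)$.
\end{corollary}

Since $\MA(\IP)\in O(\sqrt n\log n)$~\cite{AW09}, the quadratic overhead in the simulation of \MA\ by layered protocols in~\cite{Gav21} is necessary, up to logarithmic factors. The corollary is proved in Section~\ref{ss_tight}.

Both of our lower bounds use the following observation: if rectangles cannot tell $f^{-1}(0)$ from $f^{-1}(1)$, then neither can the low moments of $N$.

\begin{lemma}\label{l_mom}
Let $\delta=\disc^\eta_\mu(f)$ and let $N$ be a sum of $K$ rectangles. For every integer $j\ge1$ and $c\in\OI$,
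\begin{gather}
I_c[N^j]\ \le\ (1+\eta)\,I_{1-c}[N^j]+K^j\delta,\label{m_mom}\\
\big|I_0[N^j]-I_1[N^j]\big|\ \le\ \eta\,I_1[N^j]+K^j\delta.\label{m_abs}
\end{gather}
If $\eta\le\frac1{10}$ and $\delta\le\frac1{100}$, then also $0.47\le\pi_0,\pi_1\le0.53$.
\end{lemma}

\begin{proof}
The function $N^j$ is a sum of $K^j$ intersections of rectangles, and each intersection is a rectangle. Summing the inequality $I_c[r]\le(1+\eta)I_{1-c}[r]+\delta$ over them gives~\eqref{m_mom}. Hence the larger of $I_0[N^j]$ and $I_1[N^j]$ exceeds the smaller by at most $\eta$ times the smaller plus $K^j\delta$, which gives~\eqref{m_abs}. Finally, the whole input space is a rectangle, so $\pi_c\le1.1(1-\pi_c)+0.01$ and thus $\pi_c\le0.53$ for both values of $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_main}]
Informally, the argument is this. If the extended discrepancy is tiny, then $N$ has about the same mean on $f^{-1}(0)$ as on $f^{-1}(1)$. On $f^{-1}(0)$ this mean is carried by a $2t$ times smaller set, where $N$ must therefore average about $2t$ or more. On $f^{-1}(1)$ we have $N\le t$. So the second moments differ by a constant factor, which Lemma~\ref{l_mom} forbids.

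Let $\mu$ attain $\delta=\xdisc(f)$, and take any \SLAM-protocol with respect to $\mu$, with parameters $K$, $t$ and $\alpha$. We claim that
\begin{equation}\label{m_goal}
\delta\ >\ \frac\alpha{100K^2}.
\end{equation}
Since $\alpha\le1$, this gives $(K/\alpha)^2>1/(100\delta)$, as required.

Assume that~\eqref{m_goal} fails. Then $\delta\le\frac1{100}$, so $0.47\le\pi_0,\pi_1\le0.53$. Let $A=I_1[N]$. By completeness, $A\ge\pi_1\alpha\ge0.47\alpha$, and hence $K\delta\le K^2\delta\le A/47$.

From~\eqref{m_mom} with $j=1$,
\[ I_0[N]\ \ge\ \frac{A-K\delta}{1.1}\ \ge\ 0.88\,A . \]
From~\eqref{m_mom} with $j=2$, and because $N^2\le tN$ on $f^{-1}(1)$,
\[ I_0[N^2]\ \le\ 1.1\,tA+K^2\delta\ \le\ 1.13\,tA . \]
By soundness,
\[ I_0[\mathbf 1_{N\ge1}]\ \le\ \frac{\pi_0\alpha}{2t}\ \le\ \frac{0.53}{0.47}\cdot\frac A{2t}\ \le\ \frac{1.13\,A}{2t}. \]
The Cauchy--Schwarz inequality now gives
\[ 0.77A^2\ \le\ I_0[N]^2\ \le\ I_0[\mathbf 1_{N\ge1}]\cdot I_0[N^2]\ \le\ 0.64A^2, \]
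which is impossible as $A>0$.
\end{proof}

The layer restriction was used only through $I_1[N^2]\le t\,I_1[N]$. The theorem therefore remains true if the number of layers is bounded only in this average sense.

\subsection{Tightness of the bound}\label{ss_tight}

The factor $\frac12$ reflects a real saving: to verify that two bits differ, an unambiguous protocol needs a certificate for only one of them.

Call a problem $g$ \emph{$K$-partitionable} if for each $c\in\OI$ there are at most $K$ rectangles that cover every element of $g^{-1}(c)$ exactly once and avoid $g^{-1}(1-c)$. Every total function on $b$-bit inputs is $2^b$-partitionable, using one rectangle for each input of Alice. We write $g_1\oplus g_2$ for the exclusive OR of two problems on separate inputs, defined when both inputs are valid.

\begin{claim}\label{c_xor}
If $g_i$ is $K_i$-partitionable for $i=1,2$, then $\SLAM(g_1\oplus g_2)\le\log(K_1+K_2)$.
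\end{claim}

\begin{proof}
For $c\in\OI$, let $\Pi_c$ consist of the rectangles for $g_1^{-1}(c)$ and those for $g_2^{-1}(c)$, viewed as rectangles in the joint input space. On valid inputs it has $N=\mathbf 1_{g_1=c}+\mathbf 1_{g_2=c}$, so $N=1$ on every $1$-input. Every $0$-input is accepted by exactly one of $\Pi_0$ and $\Pi_1$. For any $\mu$, one of the two protocols therefore satisfies Definition~\ref{d_slam} with $t=\alpha=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cr_ip}]
Splitting the coordinates of \IP\ into two halves and using Claim~\ref{c_xor}, we get $\SLAM(\IP)\le\log(2^{\lfloor n/2\rfloor}+2^{\lceil n/2\rceil})\le\frac n2+2$.

For the lower bound, let $\mu$ be uniform. By Fact~\ref{f_lin}, every $r$ and $c$ satisfy
\begin{align*}
I_c[r]-1.1\,I_{1-c}[r]&=1.05\,(I_c[r]-I_{1-c}[r])-0.05\,\mu(r)\\
&\le1.05\cdot2^{-n/2}\sqrt{\mu(r)}-0.05\,\mu(r)\ \le\ \frac{1.05^2}{0.2}\cdot2^{-n}.
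\end{align*}
So $\xdisc(\IP)\le6\cdot2^{-n}$, and Theorem~\ref{t_main} gives $\SLAM(\IP)\ge\frac n2-5$.

The lower bound for \Maj\ follows from $\Post(f)\in O(\SLAM(f)+1)$ and Fact~\ref{f_maj}. An exact partition of $\Maj^{-1}(1)$ gives the upper bound $n$.
\end{proof}

Thus the first inequality of Theorem~\ref{t_main} is tight for \IP, up to an additive constant. The factor $\frac12$ cannot be improved for ordinary discrepancy either.

\begin{claim}\label{c_half}
For every $m\ge1$ there is a partial function $f$ with $\SLAM(f)\le\log m+2$ and $\disc(f)\le4/m^2$. In particular, $\SLAM(f)\le\frac12\log(1/\disc(f))+3$.
\end{claim}

\begin{proof}
For $x,y\in\{-1,0,1\}^m$, let $s(x,y)=x_iy_i$ if $i$ is the only coordinate with $x_iy_i\ne0$. If there is no unique such coordinate, $s$ is undefined. The rectangles that fix $x_i$ and $y_i$ to non-zero values show that $s$, viewed as a Boolean function, is $2m$-partitionable. Let $f=s\oplus s$. The upper bound follows from Claim~\ref{c_xor}.

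Consider the following input distribution for $s$. Choose $i\in[m]$ and $(x_i,y_i)\in\{\pm1\}^2$ uniformly. Choose every other $(x_j,y_j)$ independently and uniformly among the four pairs $(\pm1,0)$ and $(0,\pm1)$.

Let $\rho(0)=\frac12$ and $\rho(\pm1)=\frac14$, and let $\|\cdot\|$ be the norm of $L^2(\rho^m)$. For a real function $u$ on $\{-1,0,1\}^m$, let $u_i$ be its orthogonal projection onto the functions that are odd in coordinate $i$ and even in each other coordinate. These subspaces are mutually orthogonal, so $\sum_i\|u_i\|^2\le\|u\|^2$.

Conditioned on $i$, the distribution is invariant under negating any single $x_j$ or $y_j$, and both marginals have density at most $2$ with respect to $\rho^m$. Hence for all $u$ and $v$,
\[ \big|\E[s(x,y)u(x)v(y)\mid i]\big|=\big|\E[x_iy_i\,u_i(x)v_i(y)\mid i]\big|\le2\,\|u_i\|\,\|v_i\|. \]
Averaging over $i$ and applying Cauchy--Schwarz, we see that the bilinear form $(u,v)\mapsto\E[s\,u\,v]$ has norm at most $2/m$. Its tensor square has norm at most $4/m^2$. Characteristic functions have norm at most $1$, so the discrepancy of $f$ under two independent copies of the distribution is at most $4/m^2$.
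\end{proof}

\section{On the range between \SLAM\ and \AM}\label{s_range}

Theorem~\ref{t_main} says nothing about a protocol with, say, a hundred layers and error $\frac13$. To cover all such protocols we add a parameter to the model.

\begin{definition}[$\SLAM_w$]\label{d_w}
For $w\ge1$, the model $\SLAM_w$ is obtained from Definition~\ref{d_slam} by relaxing the soundness condition to
\[ \Pr_\mu[N\ge1\mid f=0]\ \le\ \frac\alpha2\cdot\min\left\{1,\frac wt\right\}. \]
The class $\SLAM_{\plog}$ consists of the problems with $\SLAM_w(f)\le\plog(n)$ for some $w\le\plog(n)$.
\end{definition}

We have $\SLAM_1=\SLAM$. For $w=\infty$ the layers are unrestricted, and the resulting class is \AM, as observed in~\cite{Gav21}.

\subsection{Limitations of $\SLAM_w$}

\begin{theorem}\label{t_w}
Let $w\ge1$, $d=\lceil2\sqrt w\rceil$ and $\eta=36^{-d}/8$. For every $f$,
\[ \log\frac1{\disc^\eta(f)}\ \le\ 2d\cdot(\SLAM_w(f)+4). \]
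Consequently,
\[ \log\frac1{\disc(f)}\in O\big(\sqrt w\cdot(\SLAM_w(f)+1)\big)
\quad\text{and}\quad
\Post(f)\le2^{O(\sqrt w)}\cdot(\SLAM_w(f)+1). \]
\end{theorem}

For example, $\SLAM_w(\IP)\in\Omega(n/\sqrt w)$ for $w\le n$, which exceeds the general $\Omega(\sqrt n)$ bound whenever $w\in o(n)$.

The proof needs a polynomial that rises quickly from $0$ and is bounded from above on the \emph{whole} real line. The second property is what makes the layers over $f^{-1}(0)$ harmless.

\begin{lemma}\label{l_poly}
For all integers $t,d\ge1$ there is a polynomial $p(v)=\sum_{j=1}^{2d}a_jv^j$ with $\sum_j|a_j|\le36^d$, such that $p(v)\le\frac54$ for all real $v$ and
\[ p(v)\ \ge\ \frac{2d^2}{t+2d^2}+\frac v4\qquad\text{for }\ \frac1t\le v\le1 . \]
\end{lemma}

\begin{proof}
Let $T_d$ be the Chebyshev polynomial of degree $d$. Its roots lie in $(-1,1)$, it is bounded by $1$ in absolute value on $[-1,1]$, and $1+d^2u\le T_d(1+u)\le(2+2u)^d$ for $u\ge0$. Put
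\[ Q(v)=\frac{T_d(1+\frac1t-v)}{T_d(1+\frac1t)},\qquad p(v)=1-Q(v)^2+\frac{v(2-v)}4 . \]
Then $p(0)=0$, $\deg p\le2d$, and $p\le\frac54$ everywhere. For $\frac1t\le v\le1$ we have $Q(v)^2\le(1+d^2/t)^{-2}\le t/(t+2d^2)$ and $v(2-v)\ge v$, which gives the lower bound.

All roots of $Q$ are positive, so the coefficients of $Q^2$ alternate in sign. Their absolute values therefore sum to $Q(-1)^2\le T_d(3)^2\le36^d$. Passing to $p$ removes the constant term $1$ and adds at most $\frac34$ to this sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_w}]
Let $\mu$ attain $\delta=\disc^\eta(f)$, and take any $\SLAM_w$-protocol with respect to $\mu$, with parameters $K$, $t$ and $\alpha$. We will show that
\begin{equation}\label{m_w}
\delta\ \ge\ \frac\alpha{20\,(6K)^{2d}}.
\end{equation}
As $d\ge2$, this implies $\log(1/\delta)\le2d\,(\log(K/\alpha)+4)$. The two consequences then follow from $\disc(f)\ge\disc^\eta(f)$ and from Claim~\ref{c_post}.

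If $\delta>\frac1{100}$, then~\eqref{m_w} is trivial. So we may assume that $0.47\le\pi_0,\pi_1\le0.53$. Let
\[ \eps=\min\{1,w/t\},\qquad B=I_1[N/t]\ \ge\ 0.47\,\alpha/t, \]
and let $p$ be given by Lemma~\ref{l_poly}. Since $d^2\ge4\eps t$, we have $\frac{2d^2}{t+2d^2}\ge\frac{8\eps}{1+8\eps}\ge\frac89\eps$. Rejected inputs have $p(N/t)=0$, and accepted $1$-inputs have $\frac1t\le N/t\le1$. Therefore
\[ I_1[p(N/t)]\ \ge\ \frac89\,\eps\alpha\pi_1+\frac B4,\qquad
I_0[p(N/t)]\ \le\ \frac54\cdot\frac{\eps\alpha}2\,\pi_0\ \le\ \frac89\,\eps\alpha\pi_1 . \]

On $f^{-1}(1)$ we have $(N/t)^j\le N/t$ for all $j\ge1$. Applying~\eqref{m_abs} to each monomial of $p$ gives
\begin{align*}
\frac B4\ \le\ I_1[p(N/t)]-I_0[p(N/t)]
&\le\sum_{j=1}^{2d}|a_j|\left(\eta\,I_1[(N/t)^j]+(K/t)^j\delta\right)\\
&\le36^d\left(\eta B+\frac{K^{2d}\delta}t\right)=\frac B8+\frac{(6K)^{2d}\,\delta}t .
\end{align*}
Hence $(6K)^{2d}\delta\ge tB/8\ge\alpha/20$, which is~\eqref{m_w}.
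\end{proof}

\subsection{Both losses are necessary}

\begin{theorem}\label{t_tight}
There is a constant $C$ such that the following hold for every $w\ge22$.\footnote{For $w<22$ both losses are constant, and \IP\ shows that Theorem~\ref{t_w} is tight up to constant factors.}
\begin{itemize}
\item[(a)] For every $k\ge C\log w$ there is an explicit partial function $f$ with
\[ \SLAM_w(f)\le k\qquad\text{and}\qquad\log\frac1{\disc(f)}\in\Omega(k\sqrt w). \]
\item[(b)] There is an explicit partial function $f$ of input length $n=2^{\Theta(\sqrt w)}$ with
\[ \SLAM_w(f)\in O(\sqrt w)\qquad\text{and}\qquad\Post(f)\ge n^{1/2-o(1)}=2^{\Omega(\sqrt w)}. \]
\end{itemize}
\end{theorem}

The function in (b) has protocols of cost $O(\log n)$ with $w\in O(\log^2n)$. Theorem~\ref{t_w} places it in \PP, and Theorem~\ref{t_main} excludes it from \SLAM. This gives the promised separations.

\begin{corollary}
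$\SLAM\subsetneq\SLAM_{\plog}\subseteq\AM\cap\PP$, and $\AM\cap\Post\subsetneq\AM\cap\PP$.
\end{corollary}

Both examples are built from two distributions for the number of witnesses that have the same low moments. The following is a variant of \v Spalek's construction~\cite{Spa08}.

\begin{lemma}\label{l_dual}
For every integer $d\ge1$ there are distributions $\nu_0$ and $\nu_1$ on $\{0,1,\dots,11d^2\}$ with $\nu_0(0)\ge\frac34$ and $\nu_1(0)=0$, under which every polynomial of degree at most $d$ has the same expectation.
\end{lemma}

\begin{proof}
Let $V=\{0,1\}\cup\{11i^2: i\in[d]\}$, and for $v\in V$ let $\psi(v)=\prod_{u\in V\setminus\{v\}}(v-u)^{-1}$. By Lagrange's formula, $\sum_v\psi(v)q(v)$ is the coefficient of degree $d+1$ in the polynomial interpolating $q$ on $V$. So the sum vanishes if $\deg q\le d$. In particular, the positive and negative parts of $\psi$ have equal mass. Normalise them to distributions, and call $\nu_0$ the one whose support contains $0$ and $\nu_1$ the other.

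It remains to bound $\nu_0(0)$. The values $\psi(0)$ and $\psi(1)$ have opposite signs, so $\nu_0(1)=0$. We have $|\psi(0)|=1/(11^d(d!)^2)$, and $\prod_{l\in[d]\setminus\{i\}}|i^2-l^2|=(d+i)!\,(d-i)!/(2i^2)$. Hence
\[ \frac{|\psi(11i^2)|}{|\psi(0)|}=\frac2{11i^2-1}\cdot\frac{(d!)^2}{(d+i)!\,(d-i)!}\ \le\ \frac1{5i^2}. \]
These ratios sum to less than $\frac13$, so $\nu_0(0)\ge\frac34$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_tight}]
In this proof let $d=\lfloor\sqrt{w/22}\rfloor$ and $t=22d^2\le w$, and let $\nu_0,\nu_1$ be given by Lemma~\ref{l_dual}. For integers $m$ and $M\ge t$, split a string $z$ into $m$ blocks of $M$ bits and define
\[ F(z)=\begin{cases}
1&\text{if every block has Hamming weight between $1$ and $t$;}\\
0&\text{if at least $m/2$ blocks have weight $0$;}\\
\bot&\text{otherwise.}
\end{cases} \]
In both parts $f=F\circ g$ for a total function $g$ on $b$-bit inputs.

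\paragraph{The protocol.}
Fix a block. For each of its $M$ positions, partition the inputs where the corresponding copy of $g$ equals $1$ into at most $2^b$ rectangles. For the resulting \NP-protocol, $N$ is the weight of the block. So it accepts all $1$-inputs and has $1$-layer complexity $t\le w$. Every $0$-input is rejected for at least half of the choices of the block. Hence for any $\mu$ some choice satisfies Definition~\ref{d_w} with $\alpha=1$, and
\begin{equation}\label{m_up}
\SLAM_w(f)\ \le\ \log M+b .
\end{equation}

\paragraph{The distributions.}
A \emph{$\nu$-block} is obtained by drawing $J\sim\nu$ and then a uniformly random string of weight $J$ in $\OI^M$. For any $p$ positions,
\begin{equation}\label{m_fact}
\Pr[\text{all $p$ positions hold $1$}]=\E[(J)_p]\,/\,(M)_p .
\end{equation}
If $\nu(0)\ge\frac23$ and $z$ consists of $m$ independent $\nu$-blocks, then by Hoeffding's inequality
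\begin{equation}\label{m_hoef}
\Pr[F(z)\ne0]\ \le\ e^{-m/18}.
\end{equation}

\paragraph{Part (a).}
Let $M=t$, $b=\lfloor k/2\rfloor$ and $m=18bd$. For $C\ge10$ we have $\log M+b\le k$ and $b-1\ge4\log t$. Let
\[ g(x,y)=x_1\oplus y_1\oplus\IP(x_2\dots x_b,\ y_2\dots y_b), \]
which takes each value on exactly half of its inputs. To \emph{lift} a distribution of $z$, draw each pair of inputs to $g$ independently and uniformly from the corresponding $g^{-1}(z_i)$.

First consider a single block, and let $\chi_i=\pm1$ be $(-1)$ raised to the value of the $i$-th copy of $g$. The lift of a $\nu_c$-block has density
\[ \E_z\prod_{i=1}^t\big(1+(-1)^{z_i}\chi_i\big)=\sum_{S\subseteq[t]}\E_z\Big[\prod_{i\in S}(1-2z_i)\Big]\prod_{i\in S}\chi_i \]
with respect to the uniform distribution. The coefficients lie in $[-1,1]$. For $|S|\le d$ they do not depend on $c$, by~\eqref{m_fact} and Lemma~\ref{l_dual}.

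Let $\lambda=2^{-(b-1)/2}$. For every rectangle $r$, the uniform expectation of $r\prod_{i\in S}\chi_i$ is at most $\lambda^{|S|}$ in absolute value. To see this, fix all bits that do not enter the inner products indexed by $S$ and apply Fact~\ref{f_lin}. Since $t\lambda\le2^{-(b-1)/4}$, the probabilities of $r$ under the two lifted blocks differ by at most
\[ 2\sum_{j>d}\binom tj\lambda^j\ \le\ 2\sum_{j>d}\frac{(t\lambda)^j}{j!}\ \le\ 2\cdot2^{-(b-1)(d+1)/4}. \]

Now let $\mu_1$ be the lift of $m$ independent $\nu_1$-blocks; it is supported on $f^{-1}(1)$. Let $\mu_0$ be the lift of $m$ independent $\nu_0$-blocks, conditioned on $f=0$. A rectangle remains a rectangle when all blocks but one are fixed. Changing the blocks one at a time, and using~\eqref{m_hoef} to account for the conditioning, we get for every rectangle $r$
\[ |\mu_0(r)-\mu_1(r)|\ \le\ 2m\cdot2^{-(b-1)(d+1)/4}+e^{-bd}. \]
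For $C$ large enough this is $2^{-\Omega(bd)}$. The distribution $(\mu_0+\mu_1)/2$ thus shows that $\log(1/\disc(f))\in\Omega(bd)=\Omega(k\sqrt w)$.

\paragraph{Part (b).}
Here we need \emph{all} moments to be close in ratio. We achieve this by giving both distributions a common atom at $t$, which dominates the high moments. Let $m=2^d$ and $M=t(2^d+1)$, and let $g$ be given by Fact~\ref{f_lift} for $L=mM$. Then $b\in O(d)$ and $n=mMb=2^{2d+O(\log d)}$, and~\eqref{m_up} gives $\SLAM_w(f)\in O(d)$. By Fact~\ref{f_lift} it is enough to show that $\Post^{dt}(F)\in\Omega(2^d)$.

Let $\nu_c'$ return $t$ with probability $\frac1{10}$ and a sample from $\nu_c$ otherwise. Then $\nu_0'(0)\ge\frac23$, and $\nu_1'$ is supported on $[t]$. Let $\varphi_c(p)=\E_{J\sim\nu_c'}[(J)_p]$. For $p\le d$ we have $\varphi_0(p)=\varphi_1(p)$, and for $p>t$ both vanish. For $d<p\le t$, every integer $0\le j\le t/2$ satisfies $(j)_p\le2^{-p}(t)_p$, so
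\[ \tfrac1{10}(t)_p\ \le\ \varphi_c(p)\ \le\ \left(\tfrac1{10}+2^{-p}\right)(t)_p . \]
In all cases $\varphi_c(p)\le(1+5\cdot2^{-d})\,\varphi_{1-c}(p)$.

Consider a conjunction with $p$ positive and $q$ negative literals on distinct variables of one block. Given the weight of the block and the positive literals, the remaining ones are placed uniformly. They hit a negated variable with probability at most $tq/(M-t)=q2^{-d}$. By~\eqref{m_fact}, a $\nu_c'$-block therefore satisfies the conjunction with probability between
\[ (1-q2^{-d})\,\frac{\varphi_c(p)}{(M)_p}\qquad\text{and}\qquad\frac{\varphi_c(p)}{(M)_p}. \]
Write $\E_c$ for the expectation over $m$ independent $\nu_c'$-blocks. A conjunction $h$ of $D\le2^d/100$ literals involves at most $D$ blocks. Multiplying over them gives, for both values of $c$,
\begin{equation}\label{m_conj}
\E_c[h]\ \le\ \frac{(1+5\cdot2^{-d})^D}{1-D2^{-d}}\,\E_{1-c}[h]\ \le\ 1.1\,\E_{1-c}[h].
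\end{equation}

Take a \Post\ decision tree for $F$ with parameter $\alpha$ and depth at most $2^d/100$, and let $h_0(z)$ and $h_1(z)$ be its probabilities of answering $0$ and $1$. Both are non-negative combinations of such conjunctions, so both satisfy~\eqref{m_conj}. We have $h_1\le h_0/3$ on $F^{-1}(0)$ and $h_0\le h_1/3$ on $F^{-1}(1)$. With~\eqref{m_hoef}, this gives
\begin{align*}
\E_1[h_1]\ \le\ 1.1\,\E_0[h_1]\ &\le\ \frac{1.1}3\,\E_0[h_0]+1.1\,e^{-m/18}\\
&\le\ \frac{1.21}3\,\E_1[h_0]+1.1\,e^{-m/18}\ \le\ \frac{1.21}9\,\E_1[h_1]+1.1\,e^{-m/18}.
\end{align*}
Since $\E_1[h_1]\ge\frac34\alpha$, it follows that $\alpha\le2e^{-m/18}$. So either the depth or $\log(1/\alpha)$ is in $\Omega(2^d)$, as required.
\end{proof}

\section{Conclusions}

We have determined how layer complexity limits an Arthur-Merlin protocol in terms of discrepancy.
\begin{itemize}
\item For \SLAM\ the bound is $\frac12\log(1/\disc(f))-O(1)$, it holds for extended discrepancy too, and it is optimal up to the additive constant.
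\item With $w$ times more layers, the two bounds lose factors of $\Theta(\sqrt w)$ and $2^{\Theta(\sqrt w)}$, respectively.
\end{itemize}

Two natural questions are not resolved here.
\begin{itemize}
\item Is $\AM(\IP)\in\Omega(n)$? We obtain a linear bound only when $w$ is bounded. By Theorem~\ref{t_tight}, a proof for unrestricted layers has to use more about \IP\ than the value of its discrepancy.
\item What is the \SLAM-complexity of disjointness, as asked in~\cite{Gav21}? Its \Post-complexity is $O(\log n)$, so Theorem~\ref{t_main} gives no super-logarithmic bound.
\end{itemize}

\end{document}
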